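# A short proof of the variational principle for impulsive semiflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Carvalho and Vásquez proved that the τ-topological entropy of an impulsive semiflow ψ is the supremum of the entropies of its invariant measures. We give a short proof based on the metric $\rho(x,y)=\int_0^\infty e^{-t}d(\psi_tx,\psi_ty)\,dt$. In this metric the original phase space is compact, its Borel sets are unchanged, and ψ is continuous, with classical entropy equal to its τ-entropy. The proof needs no quotient space, no Lipschitz condition on the impulse map and no transversality of its image. The existence of invariant measures is a conclusion rather than a hypothesis.

## 1. Definitions and statement

Let $\varphi$ be a continuous semiflow on a compact metric space $(X,d)$, with $d$ rescaled so that $d\le 1$. Let $D\subset X$ be nonempty and compact, and let $I:D\to X$ be continuous. As in [1], we assume throughout that $I(D)\cap D=\emptyset$ and that
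$$\tau_1(x)=\inf\{t>0:\varphi_tx\in D\}\qquad(\inf\emptyset=\infty)$$
is positive for every $x\in X$.

When $\tau_1(x)<\infty$, put $R(x)=I(\varphi_{\tau_1(x)}x)$. The *impulsive semiflow* is defined recursively by
$$
\psi_tx=\begin{cases}\varphi_tx,&0\le t<\tau_1(x),\\ \psi_{t-\tau_1(x)}R(x),&t\ge\tau_1(x).\end{cases}
$$
The *jump times* of $x$ are $\tau_1(x)$ and $\tau_{n+1}(x)=\tau_1(x)+\tau_n(R(x))$, for as long as these are finite. Since $D$ and $I(D)$ are disjoint compact sets, there is $\eta>0$ with $\tau_1\ge\eta$ on $I(D)$. Thus jump times are at least $\eta$ apart, and ψ is defined for all $t\geq0$. By construction $\psi_{s+t}=\psi_t\circ\psi_s$. Each trajectory is right continuous, and is continuous away from its jump times.

We recall the entropy defined in [1]. For $T,\varepsilon>0$ and $0<\delta<\eta/2$, let
$$J_{T,\delta}(x)=\{t\in(0,T]: |t-u|\ge\delta\text{ for every jump time }u\le T\text{ of }x\},$$
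$$B^\tau(x,T,\varepsilon,\delta)=\{y: d(\psi_tx,\psi_ty)<\varepsilon\text{ for all }t\in J_{T,\delta}(x)\}.$$
Let $S^\tau(T,\varepsilon,\delta)$ be the supremum of the cardinalities of finite sets $E$ such that $y\notin B^\tau(x,T,\varepsilon,\delta)$ for all distinct $x,y\in E$. Then
$$h^\tau_{\rm top}(\psi)=\lim_{\delta\to0}\lim_{\varepsilon\to0}\limsup_{T\to\infty}\frac1T\log S^\tau(T,\varepsilon,\delta).$$
By monotonicity, the limits in $\varepsilon$ and $\delta$ are suprema. We write $\mathcal M_\psi(X)$ for the set of Borel probability measures invariant under every $\psi_t$.

Our only further hypothesis is

> **(C)** The function $\tau_1:X\setminus D\to(0,\infty]$ is continuous.

**Theorem 1.** *Assume (C), and put*
$$\rho(x,y)=\int_0^\infty e^{-t}\,d(\psi_tx,\psi_ty)\,dt .$$

1. *$(X,\rho)$ is a compact metric space with the same Borel sets as $(X,d)$, and ψ is a continuous semiflow on it.*
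2. *Its classical topological entropy $h_{\rm top}(\psi,\rho)$ equals $h^\tau_{\rm top}(\psi)$.*
3. *$\mathcal M_\psi(X)\ne\emptyset$, and $h^\tau_{\rm top}(\psi)=\sup\{h_\mu(\psi_1):\mu\in\mathcal M_\psi(X)\}$.*

The one external result we use is the classical variational principle, which [1] also uses (see [12] and the note at the end).

> **(VP)** A continuous semiflow $f$ on a nonempty compact metric space has an invariant Borel probability measure, and $h_{\rm top}(f)$ is the supremum of $h_\mu(f_1)$ over all such measures.

## 2. Earlier work and what is new

Put $D_\xi=\{\varphi_tz:z\in D,\ 0<t<\xi\}$ and $X_\xi=X\setminus(D\cup D_\xi)$. The *half-tube condition* of [1] asks for $\xi_0>0$ such that:

- **(T1)** $D_\xi$ is open for $0<\xi\le\xi_0$;
- **(T2)** a $\varphi$-orbit can enter $D_{\xi_0}$ only after meeting $D$;
- **(T3)** the arcs $\{\varphi_tz:0<t<\xi_0\}$, $z\in D$, are pairwise disjoint.

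The main result of Alves, Carvalho and Vásquez [1, Theorem C] is the formula in Theorem 1(3). They assume (T1)–(T3), that $I$ is 1-Lipschitz, that $I(D)$ is transverse to $\varphi$, that the hitting time of $D$ (taken to be $0$ on $D$) is continuous on $X_\xi\cup D$, and that $\mathcal M_\psi(X)\neq\emptyset$.

Their proof uses the quotient space of Alves and Carvalho [2], in which $z\in D$ is glued to $I(z)$. It estimates a chain metric on the quotient and proves that the induced semiflow is continuous. It then shows that the entropy is unchanged by adding the visits to $I(D)$ to the jump times, by restricting to $X_\xi$ and to $X_\xi\setminus I(D)$, and by passing to the quotient. Finally it transports invariant measures back to $X$.

Later work extends the result in several directions.

- Alves, Carvalho and Siqueira [3], and Backes and Rodrigues [6], treat topological pressure.
- Jaque and San Martín [4, 5] define other entropies, using quantities such as $\inf_{0\le s<\delta}d(\psi_sx,\psi_sy)$, which need not satisfy the triangle inequality. For "regular" systems, in which $I$ is Lipschitz, they obtain invariant measures and a variational principle for these entropies. Tamblay and Peña [8] continue this approach.
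- Afonso, Bonotto and Siqueira [7] obtain invariant measures for smooth flows with a transverse hypersurface $D$. They deduce the variational principle from [1] when $I$ is 1-Lipschitz and $I(D)$ is also transverse.

All these variational principles rest on the quotient construction, and I know of no earlier proof that avoids it.

**What is new.** We keep the set $X$ and the maps $\psi_t$, and change only the metric. Each $\psi_t$ is then Lipschitz by a change of variable, and there are no measures to transport. One direct comparison of dynamical balls replaces the chain of entropy comparisons. The result is also stronger than that of [1]: we show in Section 4 that (T1) and (T3) imply (C), so all the other hypotheses of Theorem C listed above can be dropped. That section also recovers Theorems A and B of [1].

**Borrowed ideas.** Gaining continuity by averaging along orbits is an old device, used for measurable flows by Ambrose and Kakutani [11]. Distances that overlook short time intervals were applied to impulsive semiflows in [4]. Condition (C), and convergence statements like (∗) below, are standard in the topological theory of impulsive systems; see Kaul [9] and Ciesielski [10]. We prove what we need.

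## 3. Proof of Theorem 1

For points of $X$, the arrow $\to$ always means convergence in $d$. Write $x_n\rightsquigarrow x$ if $\psi_tx_n\to\psi_tx$ for every $t>0$ that is not a jump time of $x$.

### Step 1. Limits of trajectories

**Lemma 2.** *Let $x_n\to x$.*

*(a) If $\inf_n\tau_1(x_n)>0$, then $\tau_1(x_n)\to\tau_1(x)$ and $x_n\rightsquigarrow x$.*

*(b) If $\tau_1(x_n)\to0$, then $x\in D$ and $x_n\rightsquigarrow I(x)$.*

*Consequently every sequence in $X$ has a $\rightsquigarrow$-convergent subsequence.*

*Proof.* We first show:

> (∗) If $y_n\to y\notin D$ and $t_n\to t$, where $t>0$ is not a jump time of $y$, then $\psi_{t_n}y_n\to\psi_ty$.

We use induction on the number of jump times of $y$ before $t$. By (C), $\tau_1(y_n)\to\tau_1(y)$. If $t<\tau_1(y)$, then $\psi_{t_n}y_n=\varphi_{t_n}y_n$ for large $n$, and this tends to $\varphi_ty=\psi_ty$. If $t>\tau_1(y)$, then $R(y_n)\to R(y)\notin D$, and the induction hypothesis gives
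$$\psi_{t_n}y_n=\psi_{t_n-\tau_1(y_n)}R(y_n)\to\psi_{t-\tau_1(y)}R(y)=\psi_ty .$$

(a) Let $t>0$ not be a jump time of $x$. Choose $0<s<\min\{t,\tau_1(x),\inf_n\tau_1(x_n)\}$. Then $\varphi_sx_n\to\varphi_sx\notin D$, so (C) and (∗) give
$$\tau_1(x_n)=s+\tau_1(\varphi_sx_n)\to\tau_1(x),\qquad \psi_tx_n=\psi_{t-s}\varphi_sx_n\to\psi_tx .$$

(b) The points $\varphi_{\tau_1(x_n)}x_n\in D$ tend to $x$. Hence $x\in D$ and $R(x_n)\to I(x)\notin D$. Now apply (∗) to $\psi_tx_n=\psi_{t-\tau_1(x_n)}R(x_n)$.

Finally, every sequence has a $d$-convergent subsequence to which (a) or (b) applies. ∎

### Step 2. Proof of part (1)

*Metric.* Symmetry and the triangle inequality are inherited from $d$. If $x\ne y$, the integrand is positive near $t=0$ by right continuity, so $\rho(x,y)>0$.

*Compactness.* By dominated convergence, $x_n\rightsquigarrow x$ implies $\rho(x_n,x)\to0$. So $(X,\rho)$ is compact by Lemma 2.

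*Continuity.* A change of variable gives $\rho(\psi_sy,\psi_sx)\le e^s\rho(y,x)$. Therefore
$$\rho(\psi_sy,\psi_{u}x)\le e^s\rho(y,x)+\rho(\psi_sx,\psi_{u}x).$$
The last term tends to $0$ as $s\to u$, by dominated convergence, since the trajectory of $x$ is continuous off a countable set. Thus ψ is jointly continuous for $\rho$.

*Borel sets.* By Lemma 2(a), the set $K_m=\{\tau_1\ge1/m\}$ is $d$-compact and the identity $(K_m,d)\to(K_m,\rho)$ is continuous. This map is therefore a homeomorphism, and $K_m$ is closed in both metrics. Since $X=\bigcup_{m\geq 1}K_m$, the two metrics have the same Borel sets.

This proves part (1).

For part (2), put $\rho_T(x,y)=\max_{0\le s\le T}\rho(\psi_sx,\psi_sy)$. Let $S_\rho(T,\alpha)$ be the largest cardinality of a set whose points are at mutual $\rho_T$-distance at least $\alpha$. By definition,
$$h_{\rm top}(\psi,\rho)=\sup_{\alpha>0}\ \limsup_{T\to\infty}\frac1T\log S_\rho(T,\alpha).$$

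### Step 3. The inequality $h_{\rm top}(\psi,\rho)\le h^\tau_{\rm top}(\psi)$

Given $\alpha>0$, choose $L$ large, and then $\varepsilon$ and $\delta<\eta/2$ small, so that
$$\varepsilon+2\delta(L/\eta+2)+e^{-L}<\alpha .\tag{1}$$
Let $y\in B^\tau(x,T+L,\varepsilon,\delta)$ and $0\le s\le T$. Since jump times are at least $\eta$ apart, we have $d(\psi_tx,\psi_ty)<\varepsilon$ for all $t\in(s,s+L]$ outside at most $L/\eta+2$ intervals of length $2\delta$. As $d\le1$, it follows that $\rho(\psi_sx,\psi_sy)$ is at most the left side of (1). Thus $\rho_T(x,y)<\alpha$. Hence
$$S_\rho(T,\alpha)\le S^\tau(T+L,\varepsilon,\delta)$$
for all $T$, and the inequality follows by taking growth rates.

### Step 4. The inequality $h^\tau_{\rm top}(\psi)\le h_{\rm top}(\psi,\rho)$

Fix $\varepsilon$ and $\delta$. There is $\alpha>0$ such that
$$\tau_1(p)\ge2\delta\ \text{ and }\ \rho(p,q)<\alpha\quad\Longrightarrow\quad d(\psi_\delta p,\psi_\delta q)<\varepsilon .\tag{2}$$
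Otherwise, take counterexamples $p_n,q_n$ with $\rho(p_n,q_n)\to0$. By Lemma 2, we may pass to a subsequence along which $p_n\rightsquigarrow p$ with $\tau_1(p)\ge2\delta$, and $q_n\rightsquigarrow q$. Then $\rho(p,q)=0$, so $p=q$. Since $\delta$ is not a jump time of $p$, both $\psi_\delta p_n$ and $\psi_\delta q_n$ tend to $\psi_\delta p$, a contradiction.

To handle the two ends of $(0,T]$, partition $X$ into finitely many cells, say $N$. One cell is $\{\tau_1\le\delta\}$. The others have such small $d$-diameter that $d(\varphi_up,\varphi_uq)<\varepsilon$ whenever $0\le u\le\delta$ and $p,q$ lie in the same one.

**Claim.** *Let $T>2\delta$ and $\rho_T(x,y)<\alpha$. Suppose that $\psi_sx$ and $\psi_sy$ share a cell for each $s\in\{0,T-\delta\}$. Then $y\in B^\tau(x,T,\varepsilon,\delta)$.*

Let $t\in J_{T,\delta}(x)$. We must show that $d(\psi_tx,\psi_ty)<\varepsilon$.

- If $\delta<t\le T-\delta$, then $x$ has no jump time in $(t-\delta,t+\delta)$. So (2) applies to $p=\psi_{t-\delta}x$ and $q=\psi_{t-\delta}y$.
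- Otherwise $t\in(s,s+\delta]$ with $s\in\{0,T-\delta\}$. A jump time of $x$ in this interval would be at most $T$ and at distance less than $\delta$ from $t$, so there is none. Thus $\tau_1(\psi_sx)>\delta$. Since $\psi_sy$ is in the same cell, also $\tau_1(\psi_sy)>\delta$. Both points therefore follow $\varphi$ for time $\delta$, and the choice of cells gives the bound.

This proves the claim.

Now take a set $E$ counted by $S^\tau(T,\varepsilon,\delta)$, and sort its points by their cells at times $0$ and $T-\delta$. There are at most $N^2$ classes. By the claim, distinct points of one class are at $\rho_T$-distance at least $\alpha$. Hence
$$S^\tau(T,\varepsilon,\delta)\le N^2S_\rho(T,\alpha).$$
Since $N$ and $\alpha$ do not depend on $T$, the inequality follows. This proves part (2).

### Step 5. Proof of part (3)

Apply (VP) to ψ on $(X,\rho)$. Invariant measures and their entropies depend only on the maps $\psi_t$ and on the Borel sets, and neither has changed. Together with part (2), this gives part (3). ∎

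## 4. The theorems of Alves, Carvalho and Vásquez

It remains to check that the hypotheses of [1] imply (C). Note that the compact sets
$$\overline{D_\xi}=\varphi([0,\xi]\times D)=D\cup D_\xi\cup\varphi_\xi(D)$$
decrease to $D$ as $\xi\to0$.

**Lemma 3.** *Assume (T1) and (T3). There is $b\in(0,\xi_0)$ such that:*

*(a) the sets $\varphi_u(D)$, $0\le u\le b$, are pairwise disjoint;*

*(b) if $0<\xi<b$, $x\notin D_\xi$ and $\varphi_tx\in D_\xi$, then $\varphi_sx\in D$ for some $s\in[0,t)$.*

*Moreover, (C) holds.*

*Proof.* (a) If no $b$ works, there are $z_n,z_n'\in D$ and $0\le u_n<v_n\to0$ with $\varphi_{u_n}z_n=\varphi_{v_n}z_n'$. Call this point $w_n$. Flowing slightly forward and using (T3), we get $z_n=z'_n$ for large $n$. So $w_n$ has period $v_n-u_n$. Along a subsequence, $w_n\to z\in D$. For any $t\geq0$ we have $\varphi_tw_n=\varphi_{r_n}w_n$ with $0\le r_n<v_n-u_n$, and in the limit $\varphi_tz=z$. This contradicts $\tau_1(z)>0$.

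(b) Since $D_\xi$ is open, there is a last time $s\in[0,t]$ with $\varphi_sx\notin D_\xi$, and $s<t$. Then $\varphi_sx\in\overline{D_\xi}\setminus D_\xi\subset D\cup\varphi_\xi(D)$. If $\varphi_sx\in\varphi_\xi(D)$, then for small $r>0$ the point $\varphi_{s+r}x$ lies in both $\varphi_{\xi+r}(D)$ and $D_\xi$, contrary to (a). So $\varphi_sx\in D$.

To prove (C), let $x\notin D$. If $t<\tau_1(x)$, the arc $\varphi([0,t]\times\{x\})$ misses the compact set $D$, and so do the arcs of nearby points. Thus $\tau_1$ is lower semicontinuous at $x$.

For upper semicontinuity, suppose that $t=\tau_1(x)<\infty$. Take any $\xi<b$ so small that $x\notin\overline{D_\xi}$. Since $\varphi_{t+\xi/2}x$ lies in the open set $D_\xi$, every $y$ near $x$ satisfies $y\notin\overline{D_\xi}$ and $\varphi_{t+\xi/2}y\in D_\xi$. By (b), $\tau_1(y)<t+\xi/2$. ∎

Theorem 1 and Lemma 3 give the main theorem of [1], with fewer hypotheses.

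**Corollary 4** (contains [1, Theorem C]). *If (T1) and (T3) hold, then $\mathcal M_\psi(X)\neq\emptyset$ and*
$$h^\tau_{\rm top}(\psi)=\sup\{h_\mu(\psi_1):\mu\in\mathcal M_\psi(X)\}.$$

The other two theorems of [1] were steps in the original proof. We have not needed them, but they follow quickly.

**Corollary 5** (contains [1, Theorem B]). *Assume (T1) and (T3). For all small $\xi>0$, the set $X_\xi$ is forward invariant under ψ, and there are a compact metric space $\widetilde X$, a continuous semiflow $\tilde\psi$ on it, and a continuous bimeasurable bijection $h:X_\xi\to\widetilde X$, such that $\tilde\psi_t\circ h=h\circ\psi_t$ for all $t\geq0$ and $h_{\rm top}(\tilde\psi)=h^\tau_{\rm top}(\psi)$.*

*Proof.* Take $\xi\le b/2$ so small that $I(D)\subset X_\xi$. By Lemma 3(b), a trajectory starting in $X_\xi$ stays there until it jumps, and it then lands in $I(D)$. So $X_\xi$ is forward invariant. Let $\widetilde X=(X_\xi,\rho)$, let $\tilde\psi$ be the restriction of ψ, and let $h$ be the identity. By Theorem 1(1), $\tilde\psi$ is continuous and $h$ is bimeasurable. By (C) and Lemma 2(a), $h$ is continuous.

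For compactness, it suffices to show that a $d$-convergent sequence $x_n\to x$ with $x_n\in X_\xi$ has a $\rho$-limit in $X_\xi$. Since $D_\xi$ is open, $x\in X_\xi\cup D$. If $x\in X_\xi$, the $\rho$-limit is $x$, by continuity of $h$. If $x\in D$, then for each $t\in(0,\xi)$ we have $\varphi_tx_n\in D_\xi$ for large $n$. Lemma 3(b) gives $\tau_1(x_n)\to0$, so by Lemma 2(b) the $\rho$-limit is $I(x)\in X_\xi$.

By Lemma 3(a), a point of $D\cup D_\xi$ does not jump up to time $\xi$, and at that time it lies in $X_\xi$. Hence $\psi_\xi(X)\subset X_\xi$, and every invariant measure is carried by $X_\xi$. Now (VP) for $\tilde\psi$ and Corollary 4 give $h_{\rm top}(\tilde\psi)=h^\tau_{\rm top}(\psi)$. ∎

**Corollary 6** (contains [1, Theorem A]). *Let $\varphi$ be any continuous semiflow on $X$. Let τ assign to each point an increasing sequence of positive times with gaps at least $\eta>0$, and define $h^\tau_{\rm top}(\varphi)$ using these as the jump times. Then $h^\tau_{\rm top}(\varphi)=h_{\rm top}(\varphi)$.*

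*Proof.* Each classical dynamical ball lies in the corresponding ball $B^\tau$, so $h^\tau_{\rm top}(\varphi)\le h_{\rm top}(\varphi)$. For the converse, define $\rho$ using $\varphi$. The identity $(X,d)\to(X,\rho)$ is continuous by dominated convergence. It is therefore a homeomorphism, and $h_{\rm top}(\varphi)=h_{\rm top}(\varphi,\rho)$. Step 3 used only the spacing of the jump times, so it gives $h_{\rm top}(\varphi,\rho)\le h^\tau_{\rm top}(\varphi)$. ∎

**Remark.** Condition (C) cannot simply be omitted from Theorem 1 (compare [2, §2]). On the planar annulus $1\le r\le2$, take $\dot r=1-r$, $\dot\theta=1$, $D=\{(1,0)\}$ and $I(1,0)=(2,0)$. For $t\ge2\pi$ we have $\psi_t(X)\subset\{1<r\le1+e^{2\pi-t}\}$. These sets decrease to the empty set, so there is no invariant probability measure.

## Note on the classical principle

For completeness, we recall how (VP) follows from the variational principle for continuous maps [12, Theorem 8.6]. Uniform continuity of $f$ for times in $[0,1]$ gives $h_{\rm top}(f)=h_{\rm top}(f_1)$.

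Let $\mu$ be $f_1$-invariant; such measures exist by the Krylov–Bogolyubov theorem. Put $\mu_s=(f_s)_*\mu$. Then $\bar\mu=\int_0^1\mu_s\,ds$ is invariant under the semiflow. For $0\le s\le1$, the map $f_{1-s}$ makes $(f_1,\mu)$ a factor of $(f_1,\mu_s)$, so $h_{\mu_s}(f_1)\ge h_\mu(f_1)$. For a finite Borel partition $Q$, concavity of $-x\log x$ and Fatou's lemma give
$$h_{\bar\mu}(f_1,Q)\ge\int_0^1h_{\mu_s}(f_1,Q)\,ds.$$
Let $Q$ run through a refining sequence of partitions that generates the Borel sets. Monotone convergence gives $h_{\bar\mu}(f_1)\ge h_\mu(f_1)$. So the supremum over $f_1$-invariant measures equals the supremum over $f$-invariant ones.
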